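# Dark matter freeze-out and a lower bound on $\Delta N_{\rm eff}$ for leptophilic dark matter with light Dirac neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed-form lower bound on the contribution of right-handed Dirac neutrinos $\nu_R$ to $\Delta N_{\rm eff}$. It follows from an entropy-production inequality for the momentum-dependent kinetic equation with Fermi–Dirac statistics. It assumes neither a thermal $\nu_R$ spectrum nor that $\nu_R$ ever reached equilibrium. We apply it to leptophilic dark matter (DM), whose thermal freeze-out guarantees a radiation era at $T\gtrsim23$ GeV. For three coupled flavours, the current limit $\Delta N_{\rm eff}<0.107$ then puts the scale of the $\nu_R$ contact operators above 74–140 TeV, whatever the earlier expansion history. The previous limits in this model were 0.6–11.6 TeV. If the radiation era reached 1 TeV, our limits become 1.0–1.9 PeV. When these operators share their cutoff with the DM operators, at most one $\nu_R$ flavour can couple, and it gives $\Delta N_{\rm eff}\geq0.057$.

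## 1 Introduction

Dark matter and neutrino mass both call for physics beyond the Standard Model (SM). A weakly interacting particle that couples mainly to leptons can explain the first through thermal freeze-out, and can be sought at lepton colliders. If neutrinos are Dirac fermions, the same new physics may couple to their right-handed components, which then contribute to the effective number of relativistic species $N_{\rm eff}$.

Borah, Das, Jahedi and Thacker [1] studied this combination in an effective field theory (EFT) with one cutoff $\Lambda$. Using instantaneous decoupling and $\Delta N_{\rm eff}<0.285$, they obtained lower limits on $\Lambda$ of 0.6–11.6 TeV. They also found regions open to both colliders and cosmic microwave background (CMB) experiments. Related EFT studies are [2–4]. The ACT limit $\Delta N_{\rm eff}<0.17$ [5] was later applied to gauged $B-L$ [6, 7], where it requires thermalised $\nu_R$ to decouple above about 40 GeV. Goldstein and Hill [8] have now combined primordial abundances, the CMB and baryon acoustic oscillations to find
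$$\Delta N_{\rm eff}<0.107\qquad(95\%\ {\rm CL}).\tag{1.1}$$

This lies below the well-known minimum of 0.14 for three thermalised flavours [9, 10]. The decoupling temperature therefore no longer sets the limit on the couplings. What matters is how far $\nu_R$ gets towards equilibrium, which depends on the unknown reheating history and on a non-thermal spectrum. Integrated Boltzmann equations interpolate across this regime with a thermal ansatz [2, 6], and momentum-space solutions are numerical and specific to a model [11]. The approximate lower bound of [12] concerns hidden sectors fed through a renormalisable portal.

In this work we prove an inequality that holds throughout this regime, and we use DM freeze-out to supply the one fact about the thermal history that it needs. Bounding entropy production by relative entropy is an established strategy in kinetic theory [13], also for gases in a bath [14] and for fermions [15]. Our additions are an explicit inequality for pair creation together with scattering, and a monotone quantity that carries it through the expansion, with the back-reaction on the plasma included.

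Section 2 gives the operators. Sections 3 and 4 collect the DM and collider input. Section 5 states the bound and the resulting limits, section 6 applies it to a UV completion, and section 7 concludes. The proof is in the appendices.

## 2 Effective Operators

As in [1], the DM is a singlet Dirac fermion $\chi$ and lepton number is conserved. We take
$$\mathcal L\supset\frac{\bar\chi\gamma^\mu(1+c_A\gamma^5)\chi}{\Lambda^2}\,J^\ell_\mu+\frac{\bar\chi\gamma^\mu(c_V'+c_A'\gamma^5)\chi}{\Lambda^2}\,\bar\nu_R\gamma_\mu\nu_R+\sum_a(\bar\nu_R\gamma^\mu C_a\nu_R)(\bar\psi_a\gamma_\mu\psi_a).\tag{2.1}$$
Here $J^\ell_\mu=\bar L\gamma_\mu L+\bar e_R\gamma_\mu e_R$, and $\psi_a$ runs over SM Weyl fields.

We let $r\le3$ flavours of $\nu_R$ interact and take the others to be sterile. The $C_a$ are arbitrary Hermitian $r\times r$ matrices. They enter the bound only through
$$G^2\equiv\text{smallest eigenvalue of }\sum_aC_a^2,\tag{2.2}$$
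where the sum omits the top quark. The other SM fermions are treated as massless in the rates.

If $C_a=\mathbb 1/\Lambda_\nu^2$ for $N$ Weyl fields, then $G^2=N/\Lambda_\nu^4$. Cases 1–5 of [1] have this form, with $r=3$ and $\Lambda_\nu=\Lambda$ (see Table 2). In case 6, $\nu_R$ couples only to $\chi$ at the scale $\Lambda$.

## 3 Dark Matter Phenomenology

### 3.1 Relic density

Since $\langle\sigma v\rangle\propto m_\chi^2/\Lambda^4$, the relic abundance fixes $\Lambda^2/m_\chi$ up to logarithms. The points $(m_\chi,\Lambda)=(0.30,2.607)$, $(0.57,3.6)$ and $(4.7,10.5)$ TeV of [1] give $\Lambda^2/m_\chi=22.7$, $22.7$ and $23.5$ TeV. Removing $\nu_R$ channels lowers this ratio. EFT validity requires $m_\chi<\Lambda$, so along the relic contour
$$\Lambda<\Lambda^2/m_\chi\lesssim24\ {\rm TeV}.\tag{3.1}$$

### 3.2 Direct search and the freeze-out temperature

LZ data exclude the relic contour below $m_\chi=570$ GeV, or below 630 GeV without the $\nu_R$ channels [1]. The standard freeze-out condition is [16]
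$$\frac{m_\chi}{T_f}\simeq\ln X-\tfrac12\ln\ln X,\qquad X=0.076\,g_*^{-1/2}\,(1.22\times10^{19}\,{\rm GeV})\,m_\chi\langle\sigma v\rangle .$$
With $\langle\sigma v\rangle=3.7\times10^{-9}\,{\rm GeV}^{-2}$ it gives $m_\chi/T_f\simeq24.4$ at 570 GeV, and $T_f$ grows with the mass. Freeze-out in the radiation era thus implies that this era includes
$$T_f\gtrsim23\ {\rm GeV}.\tag{3.2}$$

### 3.3 Operator induced by a DM loop

Case 6 is not stable under radiative corrections. At zero momentum, the two-point function of the axial current of $\chi$ has magnitude $\Pi=(m_\chi^2/2\pi^2)\ln(\Lambda^2/m_\chi^2)$ at leading logarithm [17].

Integrating out $\chi$ therefore gives $\frac12\Pi A_\mu A^\mu$, with $A_\mu=(c_AJ^\ell_\mu+c_A'\bar\nu_R\gamma_\mu\nu_R)/\Lambda^2$. (Dark-sector loops were used in [18] to generate four-lepton operators.) The cross term is the operator of case 2, with
$$\Lambda_\nu=\frac{\sqrt2\,\pi\,\Lambda^2/m_\chi}{\sqrt{|c_Ac_A'|\ln(\Lambda^2/m_\chi^2)}}\lesssim\frac{107\ {\rm TeV}}{\sqrt{|c_Ac_A'|\ln(\Lambda^2/m_\chi^2)}}.\tag{3.3}$$
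Unlike scattering on real $\chi$ particles, this interaction is not Boltzmann suppressed at $T\ll m_\chi$.

## 4 Collider Phenomenology

At fixed $m_\chi$, the mono-photon signal cross-section $\sigma_\gamma$ scales as $\Lambda^{-4}$, like $\langle\sigma v\rangle$. The process $e^+e^-\to\nu_R\bar\nu_R\gamma$ is a non-standard background to it.

For a 1 TeV ILC with polarisations $\{-20\%,+80\%\}$, this background is 22.79 fb at $\Lambda_\nu=2.45$ TeV [1]. With $8\,{\rm ab}^{-1}$, the number of events is therefore
$$N_{\nu_R\bar\nu_R\gamma}\simeq660\left(\frac{10\ {\rm TeV}}{\Lambda_\nu}\right)^4.\tag{4.1}$$

## 5 Cosmological signatures

### 5.1 Lower bound on $\Delta N_{\rm eff}$

We describe $\nu_R$ by an isotropic matrix of occupation numbers obeying the leading-order kinetic equation [19]. We make three assumptions.

1. The plasma is in equilibrium at temperature $T$, with no chemical potentials. Its sound speed obeys $c_s^2\le1/3$, as for any ideal gas. Equivalently, $g_{*s}$ does not decrease with $T$.
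2. The $\nu_R$ gas is initially absent, or thermal and no hotter than the plasma. It has no particle–antiparticle asymmetry and decouples before $T\sim10$ MeV. Besides (2.1), it may have any interactions with the plasma or with itself that obey the H-theorem.
3. From a time when $T=T_0$, the Universe is radiation dominated and the plasma receives no external heat. While the total density $\rho$ falls by a factor of 16, it satisfies $\rho\le\pi^2\hat gT^4/30$ with $\hat g=g_++21/4$.

Here $g_-$ and $g_+$ are lower and upper bounds on the plasma's $g_{*s}$ and $g_{*\rho}$ at the temperatures involved. For the values used below, these temperatures lie between $0.4\,T_0$ and $1.2\,T_0$.

Before $T_0$, the expansion rate and the heating of the plasma are arbitrary. We neglect the departure of $\chi$ from equilibrium, since it carries about $10^{-9}$ of the energy at freeze-out.

Define
$$q(\xi)=1-4\xi^3+3\xi^4,\qquad I(k)=\ln\frac1k+1.65\,(k^{-1/3}-1).\tag{5.1}$$
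The function $I(q(\xi))$ increases from 0 to $\infty$ on $0\le\xi<1$. Our main result is
$$\boxed{\ \Delta N_{\rm eff}\ \ge\ r\left(\frac{10.75}{g_+}\right)^{4/3}\xi_\tau^4,\qquad I\big(q(\xi_\tau)\big)=\tau\ }\tag{5.2}$$
where, with $M_{\rm pl}=2.435\times10^{18}$ GeV,
$$\tau=\frac{7\sqrt{90}}{27\pi^4}\,e^{-7\beta/3}\,\frac{g_-^{3/4}}{\hat g^{5/4}}\;G^2M_{\rm pl}T_0^3,\qquad\beta=\frac{7r}{4g_-}.\tag{5.3}$$

The idea is that the operators (2.1) produce entropy at a guaranteed rate whenever $\nu_R$ is out of equilibrium. Other reactions can only produce more, and $\nu_R$ cannot hold entropy without holding energy. The familiar minimum $0.047\,r$ is the limit $\tau\to\infty$ with $g_+=106.75$.

### 5.2 Limits on the cutoff scale

An upper limit on $\Delta N_{\rm eff}$ gives an upper limit $\tau_*$ on $\tau$. Table 1 lists the evaluations of (5.2) and (5.3) that we use.

We take $g_-=75$ throughout. The ranges $[g_-,g_+]$ contain both the ideal-gas values and the equation of state of [20]. The choice $g_+=111$ covers the whole SM together with $\chi$.

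| $r$ | $T_0$ (GeV) | $g_+$ | $\Delta N_{\rm eff}<$ | $\xi_\tau^4<$ | $\tau_*$ | $\tau/(G^2T_0^3)$ (GeV) | $\Lambda_\nu/N^{1/4}>$ |
|---|---|---|---|---|---|---|---|
| 3 | 23 | 92 | 0.107 | 0.6244 | 5.25 | $4.35\times10^{15}$ | 56.3 TeV |
| 2 | 23 | 92 | 0.107 | 0.9366 | 19.1 | $4.60\times10^{15}$ | 41.3 TeV |
| 3 | $\ge23$ | 111 | 0.107 | 0.8020 | 9.03 | $3.48\times10^{15}$ | $140\,{\rm TeV}\,(T_0/100\,{\rm GeV})^{3/4}$ |
| 3 | 10 | 87 | 0.17 | 0.9208 | 16.7 | $4.65\times10^{15}$ | 22.9 TeV |

*Table 1. Evaluations of the bound. For general flavour structure, the last column is a limit on $G^{-1/2}$.*

By (3.2), the first two rows apply to every viable thermal relic. Table 2 gives the limits case by case.

| Case | $\nu_R$ couples to | $N$ | Ref. [1] | $r=3$, freeze-out only | $r=2$, freeze-out only | $r=3$, $T_0=1$ TeV |
|---|---|---|---|---|---|---|
| 1 | all fermions | 39 | 11.6 | **140** | 103 | 1900 |
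| 2 | leptons | 9 | 10 | **97** | 71 | 1300 |
| 3 | SM neutrinos | 3 | 8 | **74** | 54 | 1000 |
| 4 | quarks | 30 | 9.8 | **131** | 96 | 1800 |
| 5 | third-generation quarks | 6 | 0.6 | **88** | 64 | 1200 |

*Table 2. Lower limits on $\Lambda_\nu$ in TeV.*

The improvement over [1] needs both the measurement (1.1) and the inequality (5.2), which turns it into a limit on couplings.

The constants in (5.2) are not optimal. As a rough indication, a freeze-in estimate that ignores all loss terms would replace 56.3 TeV by about 150 TeV. That estimate is not a bound, and we do not use it.

## 6 UV Completions

In gauged $B-L$ with $m_{Z'}\gg T_0$, we have $\Lambda_\nu=m_{Z'}/g'$ and, weighting by squared charges, $N=9+30/9$. The third row of Table 1 gives
$$\frac{m_{Z'}}{g'}>262\ {\rm TeV}\left(\frac{T_0}{100\ {\rm GeV}}\right)^{3/4}.\tag{6.1}$$

The strongest existing limits that we know of in this regime use ACT data [6, 7]. The contact branch of the limit in [7] begins at $m_{Z'}=985$ GeV and $g'=4.8\times10^{-3}$, so it corresponds to $m_{Z'}/g'\simeq205$ TeV. It presupposes equilibrium above about 40 GeV.

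Equation (6.1) is stronger for every $T_0\ge75$ GeV, and seven times stronger at $T_0=1$ TeV. If the radiation era began only at 23 GeV, the first row of Table 1 still gives 105 TeV.

## 7 Results and Conclusion

We have bounded the $\nu_R$ contribution to $\Delta N_{\rm eff}$ from below without assuming its spectrum, its thermalisation or the history before DM freeze-out. For leptophilic DM this has the following consequences, with exclusions at 95% CL.

**A common cutoff is excluded in cases 1–5.** The relic contour has $\Lambda\lesssim24$ TeV, below every new limit in Table 2. This includes the regions that [1] left open for future colliders, and no reheating temperature compatible with standard freeze-out restores them. For three flavours in cases 1–4, the ACT limit alone suffices: the last row of Table 1 gives $\Lambda_\nu>30$ TeV.

**Case 6 is excluded for unit axial couplings.** For $|c_Ac_A'|=1$ and $\Lambda\ge2m_\chi$, eq. (3.3) gives $\Lambda_\nu\lesssim91$ TeV, against a limit of 97 TeV. This range covers all masses that a 10 TeV muon collider can produce. The actual margins are wider:

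- At $m_\chi=570$ GeV, the induced scale is 53 TeV.
- At $m_\chi=5$ TeV, where the logarithm is small, $T_f\simeq190$ GeV and the limit rises to about 390 TeV.

This conclusion holds at leading logarithm. It does not cover $c_Ac_A'=0$, or a cancellation against a contact term at the scale $\Lambda$.

**At most one flavour can share the DM cutoff.** On the relic contour in cases 1–5, $\tau>470$, so
$$\Delta N_{\rm eff}\ge0.057\,r.\tag{7.1}$$
Two flavours are thus excluded, narrowly, although the usual minimum of 0.094 would allow them. One flavour remains viable. Its minimum signal is four times the projected CMB-HD uncertainty of 0.014 [21].

**With three coupled flavours, $\nu_R$ cannot mimic DM at the ILC.** The $\nu_R$ operators must then have their own, much higher, scale. For case 2, the allowed yield (4.1) falls from about 660 events to fewer than 0.1.

**Late entropy release can be tested at a collider.** Suppose the plasma entropy grows by a factor $\mathcal D$ after the interval in assumption 3. The right-hand side of (5.2) is then multiplied by $\mathcal D^{-4/3}$. DM is diluted too, so up to logarithms its abundance fixes $\mathcal D\simeq\sigma_\gamma^0/\sigma_\gamma$, where $\sigma_\gamma^0$ is the signal of a standard relic of the same mass. In cases 1–5, with $\Lambda_\nu=\Lambda\le24$ TeV and $m_\chi\ge570$ GeV, this gives the approximate relation
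$$\Delta N_{\rm eff}\gtrsim0.057\,r\,(\sigma_\gamma/\sigma_\gamma^0)^{4/3}.\tag{7.2}$$
Three flavours then require a mono-photon rate at least about 30% below the standard thermal prediction.

## A Collision kernels

Let $y=p/T$, $n(y)=1/(e^y+1)$ and $\bar n=1-n$. Let $\varrho(y)$ be the occupation matrix, common to $\nu_R$ and $\bar\nu_R$. Define
$$u=e^{-y}(1-\varrho),\qquad v=\varrho,$$
with primes denoting the argument $y'$.

We display pair processes and scattering on plasma fermions of the same helicity. By detailed balance, the collision term of [19] is
$$y^2\dot\varrho=\frac{T^5}{18\pi^3}\sum_a\int_0^\infty dy'\Big[W_P\big(\{u,C_au'C_a\}-\{v,C_av'C_a\}\big)+W_E\big(\{u,C_av'C_a\}-\{v,C_au'C_a\}\big)\Big]+\dots\tag{A.1}$$
The omitted reactions produce non-negative entropy. Oscillation terms change neither the energy nor the entropy.

**Pair processes.** For one Weyl field with coupling $C$, the annihilation cross-section is $C^2s/12\pi$. Multiplying by the flux factor $1-\cos\theta$ and averaging over angles gives $2C^2pp'/9\pi$. Hence
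$$W_P=y^3y'^3\,\big\langle\bar n(x)\,\bar n(y+y'-x)\big\rangle,$$
averaged over the energy $xT$ of one outgoing fermion.

Since $\ln\bar n$ is concave, the product is smallest at the endpoints. Writing $y_<$ and $y_>$ for the smaller and larger of $y,y'$,
$$W_P\ge\tfrac12\,y_<^3\,y_>^3\,\bar n(y_>).\tag{A.2}$$

**Scattering.** Here $|\mathcal M|^2=4C^2s^2$. At fixed total momentum $(E,\mathbf P)$, each two-body phase space equals $dp/(8\pi|\mathbf P|)$. The event rate per volume is therefore
$$\frac{C^2}{64\pi^5}\int dp\,dp'\,dE\,d|\mathbf P|\,(E^2-|\mathbf P|^2)^2\times(\text{statistical factors}).$$

Put $w=E/T$ and $\mu=\min(y,y',w-y,w-y')$. Then $|\mathbf P|/T$ runs from $w-2\mu$ to $w$, and
$$W_E=\int_{y_>}^\infty dw\,e^{y+y'-w}\,\bar n(w-y)\,\bar n(w-y')\left(3w^2\mu^3-\tfrac92w\mu^4+\tfrac95\mu^5\right).\tag{A.3}$$

The integrand is non-negative, so we may keep only $w=y+y'+t$ with $t\ge0$. There $\mu=y_<$. With $z=y_>+t$, the bracket equals
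$$y_<^3\left(3z^2+\tfrac32zy_<+\tfrac3{10}y_<^2\right)\ge3y_<^3z^2.$$
The blocking factors are at least $\bar n(y_>)\bar n(t)$, and $e^{-t}\bar n(t)=n(t)$. Integrating over $t$,
$$W_E\ge y_<^3\,\bar n(y_>)\,b(y_>),\qquad b(z)=3\ln2\;z^2+\tfrac{\pi^2}{2}z+\tfrac92\zeta(3).\tag{A.4}$$

**A common lower bound.** Let $\phi(z)=z^3/2$ for $z\le6$, and $\phi(z)=2z^2+36$ for $z\ge6$. Then $\phi(z)\le z^3/2$ everywhere. Also $\phi\le b$, because $b(6)>109>\phi(6)$, $b/z^3$ decreases and $b-2z^2$ increases.

The symmetric kernel $W=\min(W_P,W_E)$ therefore satisfies
$$W\ge y_<^3\,\phi(y_>)\,\bar n(y_>)\ge2\phi(y)\phi(y')\,\bar n(y').$$
Using $2\phi(y)\ge y^2\min(y,4)$, we obtain
$$\int_0^\infty We^{-y'}dy'\ge c_0\,y^2\min(y,4),\tag{A.5}$$
where
$$c_0=\int_0^\infty\phi\,n\,dz\ge\frac{7\pi^4}{240}-\int_6^\infty\Big(\frac{z^3}2-2z^2-36\Big)e^{-z}dz=\frac{7\pi^4}{240}-47e^{-6}>2.724 .$$

## B Entropy production

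Let $\alpha=7\pi^2r/360$. A thermal $\nu_R$ gas has energy density $3\alpha T^4$ and entropy density $4\alpha T^3$. Write
$$\kappa(f|n)=f\ln\frac fn+(1-f)\ln\frac{1-f}{1-n},$$
and let $\bar\kappa(y)$ be its average over the eigenvalues $f$ of $\varrho(y)$.

Set $K=\int y^2\bar\kappa\,dy$ and $k=K/K_0$, with $K_0=7\pi^4/360$. In terms of the actual energy and entropy densities of $\nu_R$,
$$F\equiv\alpha T^3k=\rho_R/T-s_R+\alpha T^3.\tag{B.1}$$

We show that, for every $\varrho$, the entropy production per volume $\sigma$ obeys
$$\sigma\ge\Gamma\,\alpha T^3\,\Phi(k),\qquad\Gamma=\frac{8G^2T^5}{9\pi^3},\qquad\Phi(k)=\frac{k}{1+0.55\,k^{-1/3}}.\tag{B.2}$$

**Combining the two reactions.** We have $\sigma=(T^3/\pi^2)\int y^2\,{\rm Tr}(h\dot\varrho)\,dy$, where $h=\ln u-\ln v$ commutes with $\varrho$.

Use the eigenbases of $\varrho(y)$ and $\varrho(y')$. Each pair of eigenstates $i,j$ contributes, with the symmetric weight $|\langle i|C_a|j\rangle|^2$, the term
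$$h_i\big[W_P(u_iu_j'-v_iv_j')+W_E(u_iv_j'-v_iu_j')\big].$$

After symmetrisation, the excess kernels $W_P-W$ and $W_E-W$ multiply
$$\tfrac12(h_i+h_j')(u_iu_j'-v_iv_j')\quad\text{and}\quad\tfrac12(h_i-h_j')(u_iv_j'-v_iu_j').$$
Both have the form $\frac12(A-B)\ln(A/B)\ge0$ and can be dropped. The remainder factorises:
$$W\,h_i(u_i-v_i)(u_j'+v_j').$$

Now $h_i(u_i-v_i)\ge0$ and $u_j'+v_j'\ge e^{-y'}$. Moreover $\sum_{a,j}|\langle i|C_a|j\rangle|^2\ge G^2$ by (2.2). With (A.5),
$$\sigma\ge\frac{c_0G^2T^8}{9\pi^5}\int dy\,y^2\min(y,4)\sum_ih_i(u_i-v_i).\tag{B.3}$$

**A single mode.** For an eigenvalue $f$,
$$h(u-v)=\frac{\kappa(f|n)+\kappa(n|f)}{\bar n}.$$
With $\delta=f-n$ and $V(x)=x(1-x)$, Taylor's formula gives
$$\kappa(f|n)=\delta^2\int_0^1\frac{(1-t)\,dt}{V(n+t\delta)},\qquad\kappa(n|f)=\delta^2\int_0^1\frac{t\,dt}{V(n+t\delta)}.$$

There are two cases.

- If $n<f<1-n$, then $n\bar n\le V\le1/4$ along the path, so $\kappa(n|f)\ge4n\bar n\,\kappa(f|n)$.
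- Otherwise, $V(n+t\delta)-V(n+(1-t)\delta)=(2t-1)\delta(1-n-f)\le0$ for $t\ge1/2$. This gives the stronger inequality $\kappa(n|f)\ge\kappa(f|n)$.

Since $n\ge e^{-y}/2$, in both cases
$$h(u-v)\ge(1+3e^{-y})\,\kappa(f|n).$$

Next, $1+3e^{-y}\ge4/(1+y)$. This is equivalent to $(3-y)e^y\le3+3y$. The Taylor series gives $(3-y)e^y\le3+2y+y^2/2-y^4/24$, and the claim follows from $1-y/2+y^3/24\ge1/3$.

We use this for $y\le4$, and $h(u-v)\ge\kappa(f|n)$ for $y\ge4$. The result is
$$\min(y,4)\,h(u-v)\ge\frac{4y}{1+y}\,\kappa(f|n).\tag{B.4}$$

**Soft modes.** The weight in (B.4) vanishes as $y\to0$. However, the Pauli principle limits how much relative entropy soft modes can hold: $\bar\kappa\le-\ln n\le\ln2+y$. For any $z>0$,
$$\int y\bar\kappa\,dy\le\frac Kz+\int_0^zy\Big(1-\frac yz\Big)(\ln2+y)\,dy=\frac Kz+\frac{z^2\ln2}{6}+\frac{z^3}{12}.$$
The choice $z^3=3K/\ln2$ bounds this by $0.9205K^{2/3}+0.3607K$.

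By the Cauchy–Schwarz inequality,
$$\int\frac{y^3\bar\kappa}{1+y}\,dy\ge\frac{K^2}{K+\int y\bar\kappa\,dy}\ge\frac{K}{1.3607+0.9205K^{-1/3}}.\tag{B.5}$$

Finally, $4c_0/1.3607>8$ and $0.9205K_0^{-1/3}/1.3607<0.55$. Equations (B.3)–(B.5) therefore give (B.2).

## C From entropy production to $\Delta N_{\rm eff}$

**A reference state.** Let $\rho$, $s$ and $P$ be the summed energy density, entropy density and pressure of the plasma and $\nu_R$. The subscript $b$ denotes the plasma alone.

Let $s_{\rm th}(x)$ be the entropy density of a thermal $\nu_R$ gas with energy density $x$, and define
$$\Sigma(x)=s_{\rm th}(x)+s_b(\rho-x).$$
This function is concave and peaks where the two temperatures agree. A thermal spectrum maximises entropy at fixed energy, so $\Sigma(\rho_R)\ge s$.

We verify below that $s\ge\Sigma(0)$. The equation $\Sigma(x)=s$ then has a smallest root $x$. It defines a state with the true total energy and entropy, in which $\nu_R$ and the plasma have temperatures $T_1\le T_2$. By concavity,
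$$\rho_R\ge x=3\alpha T_1^4,\qquad T\le T_2.\tag{C.1}$$
Let $\xi=T_1/T_2$, and let $S_1$ and $S_2$ be the comoving entropies of the two components of this state.

**Its evolution.** Let $Q\ge0$ be the external heating rate of the plasma, $a$ the scale factor and $H$ the Hubble rate. Let $P_{\rm ref}=x/3+P_b(\rho-x)$. The entropy and energy balances are
$$\dot S_1+\dot S_2=a^3(\sigma+Q/T),\qquad T_1\dot S_1+T_2\dot S_2=a^3\big[Q-3H(P-P_{\rm ref})\big].$$
Eliminating $\dot S_2$,
$$(T_2-T_1)\dot S_1=a^3\big[T_2\sigma+Q(T_2/T-1)+3H(P-P_{\rm ref})\big].\tag{C.2}$$

Every term on the right is non-negative. For the last one, this follows from $c_s^2\le1/3$ and
$$P-P_{\rm ref}=\tfrac13(\rho_R-x)-\big[P_b(\rho-x)-P_b(\rho-\rho_R)\big].$$

Repeat the calculation with $x=T_1=0$ and with $S_1$ replaced by $a^3[s-\Sigma(0)]$. It shows that this quantity never decreases. By assumption 2 it starts non-negative, so the reference state always exists.

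For $Q=0$ and $\xi<1$, eq. (C.2) and the entropy balance give
$$\dot S_1\ge\frac{a^3\sigma}{1-\xi},\qquad\dot S_2\le0.\tag{C.3}$$

**Entropy production in terms of $\xi$.** For any $x'$, concavity gives $s_b(\rho-x')\le s_b(\rho-\rho_R)+(\rho_R-x')/T$. Also $s_{\rm th}(x')-x'/T\le\alpha T^3$. With (B.1), these imply
$$F\ge\max\Sigma-s.$$

To bound the right-hand side, move from $x$ to the maximum at fixed $\rho$, marking running values by primes. Energy conservation and $c_s^2\le1/3$ give
$$0\le-d\ln T_2'\le\beta\,\xi'^4\,d\ln T_1'.$$
Hence $d\ln\xi'/(1+\beta)\le d\ln T_1'\le d\ln\xi'$, and $T_2'\ge e^{-\beta/4}T_2$.

Along the path, $d\Sigma=12\alpha T_2'^3\xi'^3(1-\xi')\,d\ln T_1'$. Integrating and using $1+\beta\le e^\beta$,
$$F\ge e^{-7\beta/4}\,\alpha T_2^3\,q(\xi).$$

The right-hand side of (B.2) equals $\Gamma F/[1+0.55(\alpha T^3/F)^{1/3}]$. It increases with $F$, and replacing $T$ by $T_2$ in the denominator lowers it. Thus
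$$\sigma\ge e^{-7\beta/3}\,\Gamma\,\alpha T_2^3\,\Phi(q(\xi)).\tag{C.4}$$

**Integration.** For times after $T=T_0$, define $\eta$ by
$$\eta^3=\frac{4g_+}{7r}\frac{S_1}{S_2}=\frac{g_+}{g_{*s}(T_2)}\,\xi^3\ge\xi^3.$$
By (C.3), $\min(\eta,1)$ never decreases.

During the interval in assumption 3, and while $\eta<1$, eqs. (C.3) and (C.4) give
$$\frac{d\ln\eta}{dt}\ge e^{-7\beta/3}\,\Gamma\,\Psi(\xi),\qquad\Psi(\xi)=\frac{\Phi(q(\xi))}{12\xi^3(1-\xi)}=\frac{(1-\xi)(\xi^{-3}+2\xi^{-2}+3\xi^{-1})}{12\,[1+0.55\,q(\xi)^{-1/3}]}.$$
The last form shows that $\Psi$ decreases, so $\Psi(\xi)\ge\Psi(\eta)$. Since $I'=-1/\Phi$ and $q'(\eta)=-12\eta^2(1-\eta)$,
$$\frac{d}{dt}I\big(q(\eta)\big)\ge e^{-7\beta/3}\,\Gamma.\tag{C.5}$$

Define $\hat T$ by $\rho=\pi^2\hat g\hat T^4/30$, so that $H=\pi\sqrt{\hat g/90}\,\hat T^2/M_{\rm pl}$. Assumption 3 gives $T\ge\hat T$, and $P\le\rho/3$ gives $-d\ln\hat T/dt\le H$. Initially $\hat T\ge(g_-/\hat g)^{1/4}T_0$, and $\hat T$ halves during the interval. Therefore
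$$\int T^5dt\ge\frac{7\sqrt{90}}{24\pi}\,\frac{g_-^{3/4}}{\hat g^{5/4}}\,M_{\rm pl}T_0^3.$$

The integral of the right-hand side of (C.5) is thus at least the $\tau$ of (5.3). Since $I\ge0$ initially, $\eta\ge\xi_\tau$ at the end of the interval and at all later times.

At $T\sim10$ MeV we have $g_{*s}=10.75$, and one active neutrino flavour has energy density $3\alpha T^4/r$. Equation (C.1) then gives
$$\Delta N_{\rm eff}\ge r\,\xi^4\ge r\left(\frac{10.75}{g_+}\right)^{4/3}\xi_\tau^4,$$
which is (5.2).

If the plasma is heated later, (C.2) still prevents $S_1$ from decreasing. A growth of $S_2$ by a factor $\mathcal D$ then reduces the bound by at most the factor $\mathcal D^{-4/3}$ used in section 7.
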